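\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\title[Sharp global well-posedness for axisymmetric Euler]
{On the sharp condition for global well-posedness of the axisymmetric Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the 3D axisymmetric Euler equations without swirl are globally well-posed for data in the critical Besov space $B^{1+3/p}_{p,1}$ such that $\omega_0/r\in L^{3,q}$ and $|\omega_0|\lesssim \exp(-c|\log r|^{\sigma})$ near the axis, with $\sigma=\frac34(1-\frac1q)$ and $1\le q\le\infty$. The case $q=1$ is the theorem of Abidi, Hmidi and Keraani. For $p>3$ and $q>1$, every smaller exponent allows finite time blow-up. Both results follow from an Osgood type criterion, which rests on a sharp estimate for the depletion of vortex stretching.
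\end{abstract}

\maketitle

\section{Introduction}

We consider the incompressible Euler system in $\RR^3$,
\begin{equation}\label{E}
\left\lbrace
\begin{array}{l}
\partial_t u+(u\cdot\nabla)u+\nabla \pi=0,\\
\diver u=0,\\
u_{|t=0}=u_0,
\end{array}
\right.
\end{equation}
for a velocity $u$ and a pressure $\pi$. It is locally well-posed in $H^s$, $s>5/2$, by Kato \cite{Kato}, and in the critical Besov spaces $B^{1+3/p}_{p,1}$ by Chae \cite{Chae} and Pak and Park \cite{PP}. In the first setting a solution persists as long as its vorticity $\omega=\curl u$ stays bounded \cite{BKM}. In the second one the relevant norm is that of $B^0_{\infty,1}$, as in Vishik's work \cite{Vishik} on planar flows.

In this paper, \emph{axisymmetric} always means axisymmetric without swirl:
$$
u=u^r(r,z)e_r+u^z(r,z)e_z,\qquad x=(x_1,x_2,z),\qquad r=(x_1^2+x_2^2)^{1/2}.
$$
For such flows $\omega=r\alpha\, e_\theta$, and the scalar $\alpha$, also written $\omega/r$, solves
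\begin{equation}\label{transport}
\partial_t\alpha+u\cdot\nabla\alpha=0 .
\end{equation}
Ukhovskii and Yudovich \cite{UY} deduced from \eqref{transport} the global existence of smooth solutions, and Shirota and Yanagisawa \cite{SY} reached $H^s$, $s>5/2$. Danchin \cite{Danchin} observed that the stretching rate $u^r/r$ is bounded by the norm of $\alpha$ in the Lorentz space $L^{3,1}$. Abidi, Hmidi and Keraani \cite{AHK} then proved global well-posedness for
\begin{equation}\label{AHK}
u_0\in B^{1+3/p}_{p,1},\qquad \omega_0/r\in L^{3,1},\qquad 1\le p\le\infty .
\end{equation}
They also showed that the second condition follows from the first one when $p<3$. More recently, Shao, Wei and Zhang \cite{SWZ} obtained global regularity with $\omega_0/r\in L^{3,\infty}$ for H\"older data, whose vorticity vanishes on the axis like a positive power of $r$.

Some restriction on $\omega_0/r$ is needed. Elgindi \cite{Elgindi} found singularities for $C^{1,\gamma}$ velocities with $\gamma$ small, and C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ} gave a multiscale construction. The whole range $\gamma<1/3$ is now covered; see Shkoller \cite{Shkoller}, Chen \cite{Chen}, Bang and Cheskidov \cite{BC2} and the references there. For data which merely have bounded vorticity and $\omega_0/r\in L^{3,q}$, $q>1$, norm inflation and instantaneous blow-up are proved in \cite{BC1}. Closest to our setting, Yang \cite{Yang} constructed solutions in $B^{1+3/p}_{p,1}$, $p>3$, which break down in finite time with bounded vorticity. His main example has $\omega_0/r\in L^3\setminus L^{3,1}$.

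Global existence is therefore known in $L^{3,1}$ with no rate of vanishing on the axis, and in $L^{3,\infty}$ with a power rate. We determine which rate is really needed, for every Lorentz index. Set
$$
\sigma_q:=\frac34\Big(1-\frac1q\Big).
$$

\begin{theo}\label{thm1}
Let $p,q\in[1,\infty]$, and let $u_0\in B^{1+3/p}_{p,1}$ be axisymmetric and divergence free. Assume that, for some $c,C>0$,
\begin{equation}\label{hyp}
\omega_0/r\in L^{3,q}\qquad\hbox{and}\qquad |\omega_0(x)|\le Ce^{-c|\log r|^{\sigma_q}}\quad\hbox{for }0<r\le1 .
\end{equation}
Then \eqref{E} has a unique global solution $u\in\mathcal C(\RR_+;B^{1+3/p}_{p,1})$.
\end{theo}

For $q=1$ the pointwise condition is automatic, and we recover \eqref{AHK}. For $q=\infty$, the power of $r$ in \cite{SWZ} is replaced by $\exp(-c|\log r|^{3/4})$.

The exponent $\sigma_q$ is optimal. Let $\mathcal E$ be the set of axisymmetric divergence free fields in $L^2\cap\bigcap_{p>3}B^{1+3/p}_{p,1}$ whose vorticity is supported in the unit ball and smooth outside the origin. We write $g^*$ for the nonincreasing rearrangement of a function $g$.

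\begin{theo}\label{thm2}
\begin{itemize}
\item[i)] Let $1<q\le\infty$ and $0<\sigma<\sigma_q$. There is $u_0\in\mathcal E$, with $\omega_0/r\in L^{3,q}$ and $|\omega_0|\le e^{-|\log r|^\sigma}$, whose solution blows up in finite time.
\item[ii)] Let $g$ be any function with $\int_0^1\nu^{-2/3}g^*(\nu)\,d\nu=\infty$. There is $u_0\in\mathcal E$, with $(\omega_0/r)^*\le g^*$, whose solution blows up in finite time.
\end{itemize}
\end{theo}

By ii), for $p>3$ the space $L^{3,1}$ in \eqref{AHK} cannot be replaced by any rearrangement invariant space which is not contained in $L^{3,1}+L^\infty$. Both theorems are particular cases of the following criterion.

\begin{theo}\label{thm3}
Let $f:]0,\infty[\to[0,\infty[$ be nonincreasing, with $\nu^{1/3}f(\nu)$ bounded, and let $\mu:]0,1]\to]0,\infty[$ be nondecreasing. Define
$$
\cM(\lambda):=1+\int_{\{s\le1:\ \mu(s)\ge e^{-\lambda}\}}f(s^3)\,ds\in[1,\infty],
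\qquad
\mathcal I:=\int_1^\infty\frac{\lambda^{1/3}}{\cM(\lambda)}\,d\lambda .
$$
\begin{itemize}
\item[i)] Assume that $\mathcal I=\infty$ and $\int_0^1\sqrt{\mu(s)}\,ds/s<\infty$. Let $p\in[1,\infty]$, and let $u_0\in B^{1+3/p}_{p,1}$ be axisymmetric and divergence free, with
$$
(\omega_0/r)^*\le f\qquad\hbox{and}\qquad|\omega_0(x)|\le\mu(r)+r\,b(x)\quad\hbox{for }0<r\le1,
$$
for some nonnegative $b\in L^{3,1}$. Then \eqref{E} has a unique global solution in $\mathcal C(\RR_+;B^{1+3/p}_{p,1})$.
\item[ii)] Assume that $\mathcal I<\infty$. There is $u_0\in\mathcal E$, with $(\omega_0/r)^*\le f$ and $|\omega_0|\le\mu(r)$, whose solution blows up in finite time.
\end{itemize}
\end{theo}

\begin{rema}
Let $0\ne\phi\in C_c^\infty(]1,2[^2)$, $L_k=k^{3/4}$ and
$$
\omega_0=\sum_{k\ge1}k^{-1}e^{-L_k}\,\phi\big(2^ke^{L_k}r,\,2^ke^{-2L_k}z\big)\,e_\theta .
$$
The $k$-th term of $\omega_0/r$ has size $2^k/k$ on a volume comparable to $8^{-k}$, and the velocity lies in $\mathcal E$ by the computation of Section \ref{data}. This datum satisfies \eqref{hyp} for every $q>1$. It is covered neither by \cite{AHK} nor by \cite{SWZ}, since $\omega_0/r\notin L^{3,1}$ and $\omega_0$ is not H\"older continuous.
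\end{rema}

\begin{rema}
We make no claim of optimality for $p=3$. Also, Theorem \ref{thm3} does not decide what happens when $\nu^{1/3}f(\nu)$ is unbounded, or when $\mathcal I=\infty$ and $\int_0^1\sqrt{\mu(s)}\,ds/s=\infty$.
\end{rema}

Let us describe the proof. Let $M$ be the part of the $L^{3,1}$ norm of $\alpha$ carried by the relevant scales. Over a short time $\tau$, Danchin's estimate allows the distance of a particle to the axis to change by a factor $e^{C\tau M}$. Proposition \ref{key} replaces the exponent $\tau M$ by $1+(\tau M)^{3/4}$, without any assumption of sign or parity. The reason is that a strain $e^\Lambda$ renews the fluid at each scale about $\Lambda$ times. The $L^3$ norm must be shared among these portions of fluid, which costs a factor $\Lambda^{-1/3}$. To prove this we construct a moment of $\alpha$ whose time derivative dominates the square of the strain. The blow-up data are designed to saturate the same estimate.

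Several ideas come from earlier work. The approximation of the velocity by a hyperbolic flow goes back to Kiselev and \v Sver\'ak \cite{KS} and to Elgindi \cite{Elgindi}. The quadratic term in our moment identity is akin to the Riccati structure of Elgindi's model. Depletion by the flattening of rings appears in \cite{BC1}, and angular moments are used in \cite{BC2} to bound the strain from below. Blocks of rings sharing an aspect ratio are used in \cite{Yang}. In our blocks, each scale is instead filled with a long range of aspect ratios.

Section 2 fixes the notation and reduces everything to Theorem \ref{thm3}. Section 3 describes the velocity near the axis. The two parts of Theorem \ref{thm3} are proved in Sections 4 and 5, and the appendix contains a bound for the velocity.

\section{Notations and preliminaries}

We write $X\lesssim Y$, or $X=O(Y)$, for $|X|\le CY$ with an absolute constant $C$, unless another dependence is indicated. The distance of $x$ to the axis is $r(x)$, and $x_h=(x_1,x_2)$.

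\medskip
$\bullet$ We denote by $(\Delta_j)_{j\ge-1}$ the usual radial Littlewood--Paley operators, so that $\|g\|_{B^s_{p,1}}=\sum_j2^{js}\|\Delta_jg\|_{L^p}$. They preserve axisymmetry \cite[Section 3]{AHK}. The Lorentz norms are $\|g\|_{L^{3,q}}=\|\nu^{1/3}g^*(\nu)\|_{L^q(d\nu/\nu)}$, and $L^{3,q}\subset L^{3,\infty}$. We shall use the Hardy--Littlewood inequality $\int|gh|\le\int_0^\infty g^*h^*$. It gives
\begin{equation}\label{weak}
\int_E|g|\lesssim \|g\|_{L^{3,\infty}}|E|^{2/3},\qquad \int\frac{|g(y)|}{|x-y|^2}\,dy\lesssim\|g\|_{L^{3,1}}.
\end{equation}

\medskip
$\bullet$ We use the local theory in the following form; see \cite{Chae,PP}, \cite[Chapter 7]{BCD} and \cite[Section 4]{AHK}. The pressure is always given by $\nabla\pi=\nabla(-\Delta)^{-1}\diver\diver(u\otimes u)$. A divergence free datum in $B^{1+3/p}_{p,1}$ generates a unique maximal solution $u\in\mathcal C([0,T^*[;B^{1+3/p}_{p,1})$, and
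\begin{equation}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\sup_{t<T^*}\|u(t)\|_{B^1_{\infty,1}}=\infty .
\end{equation}
In particular $T^*$ does not depend on $p$. Symmetries of the datum are preserved, by uniqueness. The fields $u$ and $\nabla u$ are continuous, and bounded on compact time intervals. The flow $\psi(t,\cdot)$ is a measure preserving $C^1$ diffeomorphism. In the axisymmetric case it preserves the axis, and
\begin{equation}\label{lag}
\alpha(t,\psi(t,x))=\alpha_0(x),\qquad\hbox{so that}\qquad \alpha(t)^*=\alpha_0^* .
\end{equation}

\medskip
$\bullet$ Let us deduce the first two theorems from the third one.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $f=\alpha_0^*$. If $q=1$, choose $b=|\alpha_0|$ and $\mu(s)=s$; then $\cM$ is bounded. If $q>1$, choose $b=0$ and $\mu(s)=C\exp(-c|\log s|^{\sigma_q})$. With constants depending on the datum and on $q$, the inequality $\mu(s)\ge e^{-\lambda}$ forces $|\log s|\lesssim\lambda^{1/\sigma_q}$ for $\lambda\ge1$. H\"older's inequality for the measure $ds/s$ then gives
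$$
\cM(\lambda)\lesssim1+\|\alpha_0\|_{L^{3,q}}\,\lambda^{(1-1/q)/\sigma_q}\lesssim\lambda^{4/3}.
$$
In both cases $\mathcal I=\infty$, and Theorem \ref{thm3} i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
i) Choose $1/q<\beta<1-4\sigma/3$, and set
$$
f(\nu)=\nu^{-1/3}(3+|\log\nu|)^{-\beta},\qquad\mu(s)=e^{-|\log s|^\sigma}.
$$
The function $f$ is nonincreasing and $\nu^{1/3}f\in L^q(d\nu/\nu)$. Moreover $\cM(\lambda)\ge c\lambda^{(1-\beta)/\sigma}$ with $(1-\beta)/\sigma>4/3$. Hence $\mathcal I<\infty$.

ii) Take $\mu\equiv1$ and $f=\min(g^*,\nu^{-1/3})$. Either $f=g^*$ near $0$, or there are $\nu_i\to0$ such that $f\ge\nu_i^{-1/3}$ on $[\nu_i/2,\nu_i]$. In both cases $\cM(\lambda)=\infty$ for $\lambda\ge0$, and $\mathcal I=0$.
\end{proof}

\section{Geometric properties of the velocity}

In this section time is frozen. Let $u$ be an axisymmetric divergence free $C^1$ field, bounded together with its gradient, and let $A>0$ satisfy $\|\alpha\|_{L^{3,\infty}}\le A$. We put $w=u^r/r$, so that $|w|\le\|\nabla u\|_{L^\infty}$. For $|x|\le\rho$ we define
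$$
I_\rho(x):=\int_{|y|<2\rho}\frac{|\omega(y)|\,dy}{|x-y|^2\,(|x-y|+r(x))} .
$$
Since $r(y)\le|x-y|+r(x)$, the integrand is at most $|\alpha(y)|\,|x-y|^{-2}$.

\begin{lemm}\label{lemI}
Let $|x|\le\rho$ and $r=r(x)>0$.
\begin{itemize}
\item[i)] We have $I_\rho(x)\lesssim A\big(1+\log(\rho/r)\big)$.
\item[ii)] For every $x_h$ we have $\int_{\{z:\,|(x_h,z)|\le\rho\}}I_\rho(x_h,z)^2\,dz\lesssim A^2\rho$.
\item[iii)] Let $0<\delta\le3\rho$. Assume that $|\omega(y)|\le m(r(y))+r(y)b(y)$ on $B(x,\delta)$, where $m,b\ge0$ and $m$ is nondecreasing. Then
$$
I_\rho(x)\lesssim\int_0^{r+\delta}m(s)\frac{ds}s+\|b\|_{L^{3,1}}+A\big(1+\log(3\rho/\delta)\big).
$$
\end{itemize}
\end{lemm}

\begin{proof}
For $\ell=3\rho\,2^{-i}$, $i\ge0$, set $N_\ell(x)=\ell^{-2}\int_{B(x,\ell)}|\alpha|$. Then $I_\rho\lesssim\sum_\ell N_\ell$, and $N_\ell\lesssim A$ by \eqref{weak}.

i) If $\ell\le r/2$, the torus swept by $B(x,\ell)$ has volume $O(r\ell^2)$ and contains at least $cr/\ell$ disjoint rotated copies of this ball. Therefore
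$$
N_\ell(x)\lesssim\ell^{-2}\,\frac\ell r\,A(r\ell^2)^{2/3}=A(\ell/r)^{1/3}.
$$
There remain $O(1+\log(\rho/r))$ values of $\ell$.

ii) By Fubini's theorem and \eqref{weak} on a cylinder of radius $\ell$ and length $8\rho$,
$$
\int_{|z|\le\rho}N_\ell\,dz\lesssim\ell^{-1}A(\ell^2\rho)^{2/3}=A\rho\,(\ell/\rho)^{1/3}.
$$
As $N_\ell\lesssim A$, the norm of $N_\ell$ in $L^2(|z|\le\rho)$ is $O(A\rho^{1/2}(\ell/\rho)^{1/6})$. These bounds are summable in $\ell$.

iii) The region $|x-y|\ge\delta$ gives the last term. In $B(x,\delta)$ we treat $b$ by \eqref{weak}. In polar coordinates, $m$ contributes at most $4\pi\int_0^\delta m(r+\ell)(r+\ell)^{-1}d\ell$.
\end{proof}

We define the \emph{mean strain} at scale $\rho$, and a kernel $K$, by
$$
S(\rho):=\frac34\int_0^\pi w(\rho\sin\varphi,\rho\cos\varphi)\sin^3\varphi\,d\varphi,\qquad K(y):=\frac{r^2z}{|y|^5}.
$$
The weight $\frac34\sin^3\varphi$ has total mass one. Clearly
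\begin{equation}\label{Sbound}
|S(\rho)|\le\|\nabla u\|_{L^\infty}\qquad\hbox{and}\qquad|S(\rho)|\lesssim\|u\|_{L^\infty}/\rho .
\end{equation}

\begin{prop}\label{geom}
\begin{itemize}
\item[i)] The function $S$ is $C^1$, and
$$
S'(\rho)=\frac3{8\pi}\int_{|y|=\rho}K\alpha,\qquad|S(\rho)-S(\rho')|\lesssim A\big(1+|\log(\rho/\rho')|\big).
$$
\item[ii)] For $|x|\le\rho$ with $r(x)>0$,
$$
|w(x)-S(\rho)|\lesssim A+I_\rho(x),\qquad|u^z(x)-u^z(0)+2zS(\rho)|\lesssim A\rho .
$$
\end{itemize}
\end{prop}

\begin{proof}
i) We have $\partial_zw=\alpha+r^{-1}\partial_ru^z$ and $r\partial_rw=-2w-\partial_zu^z$. In spherical coordinates this gives
$$
\partial_\rho w=\alpha\cos\varphi+\frac{\partial_\varphi u^z}{\rho^2\sin\varphi}-\frac{2w}\rho .
$$
Multiply by $\sin^3\varphi$ and integrate. After an integration by parts, the last two terms add up to
$$
-\frac2{\rho^2}\int_0^\pi(u^z\cos\varphi+u^r\sin\varphi)\sin\varphi\,d\varphi .
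$$
This is a multiple of the flux of $u$ through the sphere, so it vanishes. The formula for $S'$ follows. The inequality comes from $|K|\le|y|^{-2}$ and \eqref{weak} on dyadic shells.

ii) Let $R>4\rho$. The fields $\omega\mathbf 1_{|y|<2\rho}$ and $\omega\mathbf 1_{2\rho\le|y|<R}$ are divergence free. Let $u_1$ and $u_2$ be their Biot--Savart velocities, which are axisymmetric, and set $u_3=u-u_1-u_2$. By \eqref{weak}, we have on $B(0,\rho)$
$$
|\nabla^2u_2|\lesssim\int_{|y|\ge2\rho}|y|^{-3}|\alpha|\,dy\lesssim A/\rho .
$$
The field $u_3$ is harmonic in $B(0,R)$, and $|u_3|\lesssim\|u\|_{L^\infty}+R\|\omega\|_{L^\infty}$. Thus $|\nabla^2u_3|\le A/\rho$ on $B(0,\rho)$ if $R$ is large enough. By symmetry and incompressibility, $\bar u=u_2+u_3$ satisfies $\nabla\bar u(0)=\operatorname{diag}(a,a,-2a)$ for some $a\in\RR$. Its horizontal part vanishes on the axis. Hence, for $|x|\le\rho$,
\begin{equation}\label{far}
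\bar u^r/r=a+O(A),\qquad\bar u^z(x)=\bar u^z(0)-2az+O(A\rho).
\end{equation}

Next we have $|u_1^r(x)|\lesssim rI_\rho(x)$, an inequality of \cite{SY} whose proof we recall. Let $x'=(0,0,z)$. The vorticity in $B(x',2r)$ is handled by the size of the Biot--Savart kernel, since $|x-y|\le3r$ there. The remaining vorticity induces no horizontal velocity at $x'$. We may thus subtract the kernel at $x'$, and the difference is $O(r|x-y|^{-3})$ with $|x-y|\ge r$.

Finally, Lemma \ref{lemI} i) and \eqref{weak} give
$$
|u_1(x)|\lesssim rI_\rho(x)+\int_{|y|<2\rho}\frac{|\alpha(y)|}{|x-y|}\,dy\lesssim A\rho ,
$$
and the same bound holds at $x=0$ by continuity. Together with \eqref{far}, this proves ii) with $a$ in place of $S(\rho)$. Averaging the estimate for $w$ over $|x|=\rho$, and using Lemma \ref{lemI} i) again, we get $S(\rho)=a+O(A)$.
\end{proof}

\section{Proof of Theorem \ref{thm3} {\rm i)}}

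Let $u$ be the maximal solution. We fix $A>0$ such that $\alpha_0^*(\nu)\le f(\nu)\le A\nu^{-1/3}$. By \eqref{lag}, Section 3 applies at all times with this constant, and around any point of the axis.

\subsection{The stretching estimate}

The following proposition is the main step of the paper.

\begin{prop}\label{key}
Let $J\subset[0,T^*[$ be a compact interval of length $\tau\le1/A$, and let $X(t)$ be a trajectory off the axis. Let $0<\rho_0\le\rho_1$ be such that
$$
r(X(t))\le\rho_0\qquad\hbox{and}\qquad\|u(t)\|_{L^\infty}\le A\rho_1\qquad\hbox{for }t\in J .
$$
Denote by $S(t,\rho)$ the mean strain of $u(t)$ around the point $X^z(t)e_z$. Then
$$
\int_J|S(t,\rho_0)|\,dt\lesssim1+(\tau M)^{3/4},\qquad\hbox{where}\quad M:=\int_{\rho_0}^{\rho_1}f(s^3)\,ds .
$$
\end{prop}

\begin{proof}
We work in the variable $y=x-X^z(t)e_z$, with cylindrical coordinates still denoted by $(r,z)$. In this frame $\alpha$ is transported by $\tilde u=u-u^z(t,X(t))e_z$. We set
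$$
\Lambda=1+(\tau M)^{3/4},\qquad\eps=1/\Lambda,\qquad\kappa=r/|y|,\qquad v=r^2|y|,
$$
$$
H=r\partial_r-2z\partial_z,\qquad G(t,y)=1+A^{-1}I_{|y|}(y).
$$
For $|y|\ge\rho_0$, apply Proposition \ref{geom} ii) with $\rho=|y|$ at the point $y$ and at the particle, whose height is zero in this frame. We find
\begin{equation}\label{drift}
\tilde u\cdot\nabla=S(t,|y|)\,H+O(AG)\,r\partial_r+O(A)\,|y|\partial_z .
\end{equation}

\medskip
$\bullet$ {\sl A primitive of the kernel.} Let
$$
g(\zeta)=\frac\zeta3\int_0^1\frac{s^{2/3}\,ds}{(1+s^2\zeta^2)^{5/2}} .
$$
This function is smooth and odd. For $\zeta>0$ it equals $\frac13\zeta^{-2/3}\int_0^\zeta s^{2/3}(1+s^2)^{-5/2}ds$. Hence
$$
2g+3\zeta g'=\frac{\zeta}{(1+\zeta^2)^{5/2}},\qquad|g|+(1+|\zeta|)|g'|\lesssim(1+|\zeta|)^{-2/3}.
$$
The equation means that $H\big(r^{-2}g(z/r)\big)=-K$. Define
$$
\Psi=\kappa^\eps\,r^{-2}g(z/r),\qquad W=\kappa^\eps v^{-2/3}=\kappa^{\eps-4/3}|y|^{-2}.
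$$
We have $|r\partial_r\kappa^\eps|+|y||\partial_z\kappa^\eps|\lesssim\eps\kappa^\eps$ and $(1-\kappa^\eps)|K|\le\eps|\log\kappa|\,\kappa^2|y|^{-2}$. Consequently
\begin{equation}\label{Psi}
|\Psi|+|r\partial_r\Psi|+|y||\partial_z\Psi|\lesssim W,\qquad|H\Psi+K|\lesssim\eps W .
\end{equation}

\medskip
$\bullet$ {\sl Weighted bounds for $\alpha$.} The part of the shell $\{s\le|y|\le2s\}$ where $2^{-i-1}<\kappa\le2^{-i}$ has volume $O(4^{-i}s^3)$. By \eqref{weak},
\begin{equation}\label{shell}
\int_{s\le|y|\le2s}W|\alpha|\,dy\lesssim A\sum_{i\ge0}2^{-\eps i}\lesssim\Lambda A .
\end{equation}
We do better by grouping the points according to the size of $v$. For $k\in\ZZ$ with $2^k\le2\rho_1$, let
$$
E_k=\big\{\rho_0\le|y|\le2\rho_1,\ \ 8^k\le v<8^{k+1}\big\}.
$$
These sets cover the shell $\{\rho_0\le|y|\le2\rho_1\}$ off the axis. We claim that there are numbers $m_k\ge0$, independent of $t$, such that
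\begin{equation}\label{claim}
\int_{E_k}\kappa^{\eps/2}v^{-2/3}G|\alpha|\,dy\lesssim\Lambda^{2/3}m_k,\qquad m:=\sum_km_k\lesssim M+\Lambda A .
\end{equation}

Since $v=\kappa^2|y|^3$, we have on $E_k$
\begin{equation}\label{Ek}
2^k\le|y|\le2^{k+1}\kappa^{-2/3},\qquad\kappa\lesssim2^k/|y| .
\end{equation}
For $j\ge k$, the set $E_k\cap\{2^j\le|y|<2^{j+1}\}$ lies in the cylinder $r^2\le8^{k+1}2^{-j}$. By Lemma \ref{lemI} ii) with $\rho=2^{j+1}$, the integral of $G^2$ over this set is $O(8^k)$. Since $G\ge1$, the function $h=\kappa^{\eps/4}G\mathbf 1_{E_k}$ therefore satisfies
$$
\int h+\int h^2\lesssim8^k\sum_{j\ge k}2^{-\eps(j-k)/4}\lesssim\nu_k:=\Lambda8^k .
$$
It follows that $h^*(\nu)\lesssim\min\big((\nu_k/\nu)^{1/2},\nu_k/\nu\big)$. The Hardy--Littlewood inequality yields
$$
\int h|\alpha|\lesssim\nu_k^{2/3}b_k,\qquad b_k:=\int_0^\infty\min\Big(\big(\tfrac\nu{\nu_k}\big)^{1/6},\big(\tfrac{\nu_k}\nu\big)^{1/3}\Big)\,\nu^{1/3}f(\nu)\,\frac{d\nu}\nu .
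$$
The remaining factor $\kappa^{\eps/4}$ is estimated by \eqref{Ek} and $|y|\ge\rho_0$. We obtain the first part of \eqref{claim} with $m_k=b_k\min(1,2^k/\rho_0)^{\eps/4}$.

As $b_k\lesssim A$, the indices with $2^k<\rho_0$ contribute $O(\Lambda A)$ to $m$. For the other indices, $\nu_k$ belongs to $[\rho_0^3,8\Lambda\rho_1^3]$. The sum of their kernels is bounded on this interval and decays like a power outside it. So their contribution is at most a constant times
$$
A+\int_{\rho_0^3}^{8\Lambda\rho_1^3}\nu^{-2/3}f(\nu)\,d\nu\lesssim M+A(1+\log\Lambda).
$$
This proves \eqref{claim}.

\medskip
$\bullet$ {\sl The moment inequality.} Fix a smooth nondecreasing function $\phi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty[$. For $\rho\in[\rho_0,\rho_1]$ let
$$
\chi(s)=\phi(s/\rho)-\phi(s/\rho_1),\qquad P(t)=\int\chi(|y|)\,\Psi(y)\,\alpha(t,y)\,dy .
$$
By \eqref{Psi} and \eqref{claim}, $|P|\lesssim\Lambda^{2/3}m$. We differentiate $\chi\Psi$ along the trajectories and use Fubini's theorem. This is legitimate because $|\tilde u\cdot\nabla(\chi\Psi)|\lesssim\|\nabla u\|_{L^\infty}W$ on the support of $\chi$, where $W|\alpha|$ has a bounded integral. We get $P'=\int\alpha\,\tilde u\cdot\nabla(\chi\Psi)$ for almost every $t$. Writing $S=S(t,|y|)$, we deduce from \eqref{drift} that
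\begin{align*}
P'&=-\int\chi SK\alpha+\int\chi S\,(H\Psi+K)\,\alpha+\int S\,\Psi\,(H\chi)\,\alpha+\mathcal R_4\\
&=:\mathcal R_1+\mathcal R_2+\mathcal R_3+\mathcal R_4,
\end{align*}
where $|\mathcal R_4|\lesssim A\Lambda^{2/3}m$ by \eqref{Psi} and \eqref{claim}.

Proposition \ref{geom} i) and \eqref{Sbound} show that
\begin{equation}\label{ends}
S(t,s)=S(t,\rho)+O(A)\ \hbox{ on }[\rho,2\rho],\qquad S(t,s)=O(A)\ \hbox{ on }[\rho_1,2\rho_1].
\end{equation}
The formula for $S'$ turns $\mathcal R_1$ into a difference of squares:
$$
\mathcal R_1=-\frac{8\pi}3\int_0^\infty\chi\,S\,\partial_sS\,ds=\frac{4\pi}3\int_0^\infty\chi'(s)S(t,s)^2\,ds\ge S(t,\rho)^2-CA^2 .
$$
The function $H\chi$ is bounded and supported in the two shells of \eqref{ends}. So \eqref{shell} gives
$$
|\mathcal R_3|\lesssim\Lambda A\big(|S(t,\rho)|+A\big).
$$
To estimate $\mathcal R_2$, let $s_k$ be the point of $[\rho_0,\rho_1]$ nearest to $2^k$. On $E_k$ we have $2^{k-1}\le s_k\le|y|$. By \eqref{Ek} and Proposition \ref{geom} i),
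$$
|S(t,|y|)|\le|S(t,s_k)|+CA(1+|\log\kappa|).
$$
Since $\eps(1+|\log\kappa|)\kappa^{\eps/2}\lesssim1$, the estimates \eqref{Psi} and \eqref{claim} give
$$
|\mathcal R_2|\lesssim\Lambda^{2/3}\sum_km_k\big(\eps|S(t,s_k)|+A\big).
$$
Collecting the four terms, we arrive at
\begin{equation}\label{moment}
S(t,\rho)^2\le P'+C\Big(\Lambda A\big(|S(t,\rho)|+A\big)+A\Lambda^{2/3}m+\Lambda^{-1/3}\sum_km_k|S(t,s_k)|\Big).
\end{equation}

\medskip
$\bullet$ {\sl Integration in time.} Let
$$
Z=\sup_{\rho_0\le\rho\le\rho_1}\Big(\tau\int_JS(t,\rho)^2\,dt\Big)^{1/2},
$$
which is finite by \eqref{Sbound}. We have $\int_J|S(t,\rho)|\,dt\le Z$ for all such $\rho$. Moreover $\tau A\le1$ and $\tau m\lesssim\tau M+\Lambda\lesssim\Lambda^{4/3}$. Integrate \eqref{moment} over $J$, multiply by $\tau$ and take the supremum in $\rho$. We obtain $Z^2\lesssim\Lambda^2+\Lambda Z$, that is $Z\lesssim\Lambda$.
\end{proof}

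\subsection{Lipschitz estimate of the velocity}

We measure the stretching by
$$
V(t):=\sup_{t'\le t}\ \sup_{r(x)>0}\Big|\log\frac{r(\psi(t',x))}{r(x)}\Big| .
$$
Since $\frac d{dt}\log r=w$ along the trajectories, $V$ is finite, continuous and nondecreasing on $[0,T^*[$. By \eqref{lag}, $\|\omega(t)\|_{L^\infty}\le e^{V(t)}\|\omega_0\|_{L^\infty}$. The next statement is implicit in \cite{AHK}. We use the decomposition of the vorticity introduced there, in Lagrangian form.

\begin{prop}\label{cont}
If $T^*<\infty$, then $V(t)\to\infty$ as $t\to T^*$.
\end{prop}

\begin{proof}
Suppose that $V$ is bounded, and allow the constants to depend on its bound, on $T^*$ and on $u_0$. Then $\omega$ is bounded, and so is $u$ by Proposition \ref{velocity}. Put $Y=\psi(t,\cdot)^{-1}$ and $U(t)=\int_0^t\|\nabla u\|_{L^\infty}$, so that $|\nabla Y|\le e^U$.

Write $\curl\Delta_ku_0=r\alpha_ke_\theta$ and $c_k=2^k\|\Delta_ku_0\|_{L^\infty}$; the sequence $(c_k)$ is summable. The field $r\alpha_ke_\theta$ vanishes on the axis, so Bernstein's inequalities give
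$$
r|\alpha_k|\lesssim c_k,\qquad|\alpha_k|+r|\nabla\alpha_k|\lesssim2^kc_k .
$$
By \eqref{lag} we have $\omega=\sum_k\tilde\omega_k$, with $\tilde\omega_k=(\alpha_k\circ Y)\,re_\theta$. Since $r\circ Y$ is comparable to $r$,
$$
\|\tilde\omega_k\|_{L^\infty}\lesssim c_k,\qquad\|\nabla\tilde\omega_k\|_{L^\infty}\lesssim e^U2^kc_k .
$$
The flow commutes with the rotations about the axis, so $\tilde\omega_k$ is the push-forward of $\curl\Delta_ku_0$ by $\psi$. As $\psi$ preserves the measure, this means that
$$
\tilde\omega_k=\curl\big((\nabla Y)^T\,(\Delta_ku_0)\circ Y\big)
$$
in the sense of distributions. The field under the curl is $O(e^U2^{-k}c_k)$. The three bounds together imply
$$
\|\Delta_j\tilde\omega_k\|_{L^\infty}\lesssim c_k\min\big(1,e^U2^{-|j-k|}\big).
$$
Summing in $j$ and $k$ we get $\|\omega\|_{B^0_{\infty,1}}\lesssim1+U$. Hence
$$
U'\lesssim\|u\|_{B^1_{\infty,1}}\lesssim\|u\|_{L^\infty}+\|\omega\|_{B^0_{\infty,1}}\lesssim1+U .
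$$
By Gronwall's lemma $\|u\|_{B^1_{\infty,1}}$ is bounded on $[0,T^*[$, which contradicts \eqref{crit}.
\end{proof}

\subsection{End of the proof}

Assume that $T^*<\infty$. By Proposition \ref{cont} there is a first time $t_n$ at which $V=2^n$. The lengths $\tau_n=t_{n+1}-t_n$ are summable, and in particular tend to zero. Let $n$ be large, and put $\lambda=2^n$, $J=[t_n,t_{n+1}]$ and $\rho_1=e^{6\lambda}$. We denote by $C_0$ constants which do not depend on $n$.

Up to time $t_{n+1}$ we have $\|\omega\|_{L^\infty}\le C_0e^{2\lambda}$. Proposition \ref{velocity} then gives $\|u\|_{L^\infty}\le C_0e^{5\lambda}\le A\rho_1$ on $J$. Since $V$ increases by $\lambda$ on $J$, there is a trajectory $X$ for which the oscillation $D$ of $\log r(X(t))$ over $J$ is at least $\lambda/2$. Let $\bar r=\max_Jr(X(t))$. We have $\bar r\le\rho_1$. Otherwise $r(X)$ would vary by at most $\tau_nA\rho_1\le\bar r/2$, and $D$ would be at most $\log2$.

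The assumption on $\mu$ implies that $\mu(0^+)=0$. We can therefore define the positive numbers
$$
s_\lambda=\inf\{s\le1:\ \mu(s)\ge e^{-4\lambda}\},\qquad\rho_*=\tfrac14e^{-2\lambda}s_\lambda,\qquad\rho_0=\max(\bar r,\rho_*).
$$
Let us estimate $I_{\rho_0}$ at the particle, in the frame of Proposition \ref{key}. If $\rho_0=\bar r$, Lemma \ref{lemI} i) gives $I_{\rho_0}\lesssim A(1+D)$. If $\rho_0=\rho_*$, we use that, by \eqref{lag},
$$
|\omega(t,x)|\le e^{2\lambda}\mu(e^{2\lambda}r)+r\,b\big(\psi(t,\cdot)^{-1}(x)\big)\qquad\hbox{for }r\le4\rho_*,\ t\in J .
$$
We have $e^{2\lambda}\mu\le\sqrt\mu$ on $]0,s_\lambda[$. So Lemma \ref{lemI} iii) with $\delta=3\rho_*$ gives
$$
I_{\rho_0}\lesssim e^{2\lambda}\int_0^{s_\lambda}\mu(s)\frac{ds}s+\|b\|_{L^{3,1}}+A\le C_0 .
$$
In both cases, Proposition \ref{geom} ii) and Proposition \ref{key} yield
$$
D\le\int_J|w(t,X(t))|\,dt\lesssim1+(\tau_nM)^{3/4}+C_0\tau_n(1+D),
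$$
where
$$
M\le\int_{\rho_*}^{\rho_1}f(s^3)\,ds\le\cM(4\lambda)+10A\lambda .
$$
For large $n$ the last term in the estimate of $D$ can be absorbed, and we get $\lambda^{4/3}\lesssim\tau_n(\cM(4\lambda)+A\lambda)$. Since $\tau_nA\lambda=o(\lambda^{4/3})$, this shows that
$$
\frac{2^{4n/3}}{\cM(2^{n+2})}\lesssim\tau_n\qquad\hbox{for all large }n .
$$
As $\cM$ is nondecreasing and $\sum\tau_n<\infty$, we conclude that $\mathcal I<\infty$. This contradiction proves that $T^*=\infty$. \qed

\section{Proof of Theorem \ref{thm3} {\rm ii)}}

Multiplying $f$ by a small constant does not affect the finiteness of $\mathcal I$. We may thus assume that $f(\nu)\le\nu^{-1/3}$, and take $A=1$. In each half space $\pm z>0$ we use the coordinates
$$
\xi=(r^2|z|)^{1/3},\qquad L=\tfrac13\log(|z|/r).
$$
Then $r=\xi e^{-L}$, $|z|=\xi e^{2L}$ and $|x|\ge\xi$, and the volume element is $6\pi\xi^2\,d\xi\,dL$. A linear hyperbolic flow preserves $\xi$ and translates $L$.

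\subsection{The initial data}\label{data}

Let $a_k=2^{-k}f(8^{-k})\le1$ and $\Sigma(j)=\sum_{k=1}^ja_k$. Since $\int_{2^{-j}}^1f(s^3)\,ds\le\Sigma(j)$, the definition of $\cM$ shows that
\begin{equation}\label{select}
1+\Sigma(j)<\cM(\lambda)\quad\Longrightarrow\quad\mu(2^{-j})\ge e^{-\lambda}.
\end{equation}
The function $\cM$ is unbounded because $\mathcal I<\infty$, and so $\sum a_k=\infty$.

Put $\Lambda_n=8^n$. The finiteness of $\mathcal I$ gives $\sum_n\Lambda_n^{4/3}/\cM(\Lambda_n/4)<\infty$. We define $M_n$, for $n\ge1$, by
$$
\frac1{M_n}=\frac1{\Lambda_n^2}+8\sum_{i\ge n}\frac{2^{i-n}}{\cM(\Lambda_i/4)} .
$$
Then
\begin{equation}\label{Mn}
M_n\le\Lambda_n^2,\qquad\sum_{i\le n}M_i\le\tfrac14\cM(\Lambda_n/4),\qquad\sum_n\frac{\Lambda_n^{4/3}}{M_n}<\infty .
\end{equation}
Let $n_0$ be a large integer, to be fixed later, such that $M_n\ge100\Lambda_n$ for $n\ge n_0$. We run through the positive integers in increasing order. For $n=n_0,n_0+1,\dots$, we skip $30\Lambda_n$ integers, and then let $\cB_n$ be the shortest block of consecutive integers for which $\sum_{k\in\cB_n}a_k\ge M_n$. This sum is at most $M_n+1$. For $k\in\cB_n$ we have
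$$
1+\Sigma(k+30\Lambda_n)\le1+30\Lambda_n+\sum_{i=n_0}^n(30\Lambda_i+M_i+1)\le2\sum_{i\le n}M_i<\cM(\Lambda_n/4).
$$
By \eqref{select},
\begin{equation}\label{modulus}
\mu(2^{-k-30\Lambda_n})\ge e^{-\Lambda_n/4}\qquad\hbox{for }k\in\cB_n .
\end{equation}
We set $\xi_k=2^{-k-n-4}$ for $k\in\cB_n$, and $R_{n+1}=\frac12\min_{k\in\cB_n}\xi_k$. The gaps between the blocks ensure that
\begin{equation}\label{gap}
2\xi_ke^{20\Lambda_n}\le R_n\qquad\hbox{for }k\in\cB_n,\ n\ge n_0,
\end{equation}
with the convention $R_{n_0}=1$.

Choose smooth cut-off functions, with values in $[0,1]$ and uniformly bounded first derivatives, as follows:
\begin{itemize}
\item[--] $\phi$ is supported in $]1/2,1[$ and equals $1$ on $[0.6,0.9]$;
\item[--] $\chi_{n_0}$ is supported in $]-2,10\Lambda_{n_0}[$ and equals $1$ on $[-1,9\Lambda_{n_0}]$;
\item[--] for $n>n_0$, $\chi_n$ is supported in $]\Lambda_n/4,10\Lambda_n[$ and equals $1$ on $[\Lambda_n/2,9\Lambda_n]$.
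\end{itemize}
We define
$$
\alpha_0=-\operatorname{sgn}(z)\sum_{n\ge n_0}\sum_{k\in\cB_n}f(8^{-k})\,\phi(\xi/\xi_k)\,\chi_n(L),\qquad\omega_0=r\alpha_0e_\theta,
$$
and we let $u_0$ be the Biot--Savart velocity of $\omega_0$.

\begin{lemm}
We have $u_0\in\mathcal E$, $\alpha_0^*\le f$ and $\xi|\alpha_0|\le1$. Moreover $|\omega_0|\le C_0\,\mu(r)$ for some constant $C_0\ge1$.
\end{lemm}

\begin{proof}
The terms of the sum have disjoint supports. By \eqref{gap}, the $n$-th block is supported in $B(0,R_n)$. So $\omega_0$ is supported in the unit ball and smooth outside the origin. On the support of the $k$-th term,
$$
\xi|\alpha_0|\le a_k,\qquad|\omega_0|\le a_ke^{-L}.
$$
This support has volume at most $44\pi\xi_k^3\Lambda_n\le8^{-k-1}$. For every $k\ge0$, the set $\{|\alpha_0|>f(8^{-k})\}$ meets only the terms of index larger than $k$, so its measure is at most $8^{-k-1}$. Hence $\alpha_0^*(\nu)\le f(8^{-k})\le f(\nu)$ for $8^{-k-1}\le\nu\le8^{-k}$. Also $\alpha_0^*(\nu)=0$ for $\nu\ge1$.

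If $k\in\cB_n$ and $n>n_0$, then on the support of the $k$-th term $|\omega_0|\le e^{-\Lambda_n/4}$ and $r\ge\frac12\xi_ke^{-10\Lambda_n}\ge2^{-k-30\Lambda_n}$. By \eqref{modulus}, $|\omega_0|\le\mu(r)$ there. The first block is smooth and compactly supported away from the axis, and it accounts for the constant $C_0$.

Now let $3<p<\infty$, and let the constants depend on $p$. For $n>n_0$, a partition of unity in $L$ splits the $k$-th term of $\omega_0$ into pieces $\omega_{k,i}$ supported in $|L-i|\le1$, with integers $i\ge\Lambda_n/4-1$. Such a piece is $O(a_ke^{-i})$, its gradient is $O(a_k/\xi_k)$, and its support has volume $O(\xi_k^3)$. By interpolation,
$$
\|\omega_{k,i}\|_{B^{3/p}_{p,1}}\lesssim\|\omega_{k,i}\|_{L^p}^{1-3/p}\|\omega_{k,i}\|_{W^{1,p}}^{3/p}\lesssim a_ke^{-(1-3/p)i}.
$$
The sum of these norms is at most a constant times $\sum_n(M_n+1)e^{-(1-3/p)\Lambda_n/4}$, which is finite by \eqref{Mn}. Thus $\omega_0\in B^{3/p}_{p,1}$. As $\omega_0$ is bounded, divergence free and compactly supported, $u_0\in L^2\cap L^\infty$. Finally $\|\Delta_ju_0\|_{L^p}\lesssim2^{-j}\|\Delta_j\omega_0\|_{L^p}$ for $j\ge0$, so $u_0\in B^{1+3/p}_{p,1}\subset B^1_{\infty,1}$.
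\end{proof}

Dividing $u_0$ by $C_0$ only rescales time. It is therefore enough to prove that the solution issued from $u_0$ has a finite lifespan.

\subsection{Control of the trajectories}

The component $u^z$ is odd in $z$, so the origin is fixed and both half spaces are invariant. In particular $z\alpha\le0$ at all times. Let $S(t,\rho)$ be the mean strain around the origin. By Proposition \ref{geom} i) and \eqref{Sbound},
\begin{equation}\label{positive}
S(t,\rho)=\frac3{8\pi}\int_{|y|>\rho}|K(y)\,\alpha(t,y)|\,dy .
\end{equation}
Thus $S$ is nonnegative, and nonincreasing in $\rho$.

\begin{lemm}\label{traj}
There is an absolute constant $T_0>0$ with the following property. Let $t<\min(T_0,T^*)$, and let $X$ be a trajectory with $L(t)\ge-1/2$. Then for all $0\le t'\le t$,
$$
L(t')\ge-1,\qquad\frac1{1.1}\le\frac{\xi(t')}{\xi(t)}\le1.1,
$$
$$
\Big|L(t')-L(t)-\int_{t'}^tS(t'',|X(t'')|)\,dt''\Big|\le1 .
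$$
\end{lemm}

\begin{proof}
We run a continuity argument on the property
\begin{equation}\label{boot}
\xi\,|\alpha(t,x)|\le2\qquad\hbox{whenever }L\ge0 .
\end{equation}
It says that $|\omega|\le2(r/|z|)^{1/3}$ in the cone $|z|\ge r$, and it implies that $I_{|x|}(x)\lesssim1$ for all $x$ off the axis. Indeed, for $r(x)\ge|x|/10$ this follows from Lemma \ref{lemI} i). Otherwise $B(x,|x|/10)$ lies in the cone, and Lemma \ref{lemI} iii) applies with $\delta=|x|/10$, $m(s)=3(s/|x|)^{1/3}$ and $b=0$.

In the region $L\ge-1$ we have $|x|\lesssim|z|$. Under \eqref{boot}, Proposition \ref{geom} ii) therefore gives $u^r/r=S+O(1)$ and $u^z/z=-2S+O(1)$ in this region, with $S=S(t,|x|)$. Along the trajectories this reads
$$
\Big|\frac{dL}{dt}+S\Big|\le C_1,\qquad\Big|\frac d{dt}\log\xi\Big|\le C_1,
$$
with an absolute constant $C_1$. Set $T_0=1/(20C_1)$, and assume \eqref{boot} on $[0,t]$. Since $S\ge0$, the coordinate $L$ decreases by at most $1/20$ when we go backward from time $t$. A trajectory with $L(t)\ge-1/2$ thus stays in $L\ge-1$ on $[0,t]$, and the conclusions of the lemma follow by integration.

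In particular $\xi|\alpha(t)|\le1.1$ on $\{L\ge-1/2\}$, by \eqref{lag}. The quotients $u^r/r$ and $u^z/z$ are bounded by $\|\nabla u\|_{L^\infty}$. So $L$ and $\log\xi$ are locally Lipschitz in time along the trajectories, uniformly in the trajectory, and \eqref{boot} persists slightly beyond $t$. It holds initially and is a closed condition. Hence it holds on $[0,\min(T_0,T^*)[$.
\end{proof}

\subsection{End of the proof}

For $k\in\cB_n$ let
$$
Q_k=\{z>0,\ \ 0.7\le\xi/\xi_k\le0.8,\ \ 0\le L\le1\}\subset\{|x|>R_{n+1}\}.
$$
These sets are disjoint. By homogeneity, there is an absolute constant $c_1>0$ such that $\frac3{8\pi}\int_{Q_k}K=c_12^{-k}\Lambda_n^{-1/3}$. Define
$$
t_{n_0}=0,\qquad t_{n+1}=t_n+\frac{8\Lambda_n^{4/3}}{c_1M_n}.
$$
The numbers $M_n$ do not depend on $n_0$. By \eqref{Mn}, we can now fix $n_0$ so large that $\sup_nt_n<T_0$.

Suppose that $T^*>T_0$, and put $\Gamma_n(t)=\int_0^tS(t',R_n)\,dt'$. We claim that
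\begin{equation}\label{cascade}
\Gamma_n(t_n)\ge\Lambda_n\qquad\hbox{for all }n>n_0 .
\end{equation}
Let $n\ge n_0$, and if $n>n_0$ assume that \eqref{cascade} holds at rank $n$. Suppose for contradiction that $\Gamma_{n+1}(t_{n+1})<\Lambda_{n+1}=8\Lambda_n$. Take $t\in[t_n,t_{n+1}]$, $k\in\cB_n$ and $x\in Q_k$, and follow backward the trajectory $X$ with $X(t)=x$.

By Lemma \ref{traj}, $\xi/\xi_k$ stays in $[0.6,0.9]$, and so $|X|\ge R_{n+1}$. The monotonicity of $S$ in $\rho$ then gives, on $[0,t]$,
$$
-1\le L\le2+\Gamma_{n+1}(t)\le9\Lambda_n .
$$
In view of \eqref{gap}, this implies $|X|\le R_n$ on $[0,t]$. If $n>n_0$, we use the monotonicity once more and find
$$
L(0)\ge\Gamma_n(t)-1\ge\Lambda_n/2 .
$$
In all cases $X(0)$ lies where $\phi(\xi/\xi_k)\chi_n(L)=1$. Hence $\alpha(t,\cdot)=-f(8^{-k})$ on the whole of $Q_k$, and \eqref{positive} yields
$$
S(t,R_{n+1})\ge c_1\Lambda_n^{-1/3}\sum_{k\in\cB_n}a_k\ge c_1\Lambda_n^{-1/3}M_n\qquad\hbox{for }t\in[t_n,t_{n+1}].
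$$
Integrating over $[t_n,t_{n+1}]$ we obtain $\Gamma_{n+1}(t_{n+1})\ge8\Lambda_n$, a contradiction. This proves \eqref{cascade}.

By \eqref{Sbound} and \eqref{cascade}, $\int_0^{T_0}\|\nabla u\|_{L^\infty}\,dt\ge\Lambda_n$ for every $n>n_0$. This is impossible if $T^*>T_0$. Therefore $T^*\le T_0$. \qed

\appendix
\section{Appendix}

In Section 4 we needed a bound for the velocity which is polynomial in the vorticity and requires no decay. It follows from the uniformly local energy method, used by Zelik \cite{Zelik} for planar flows.

\begin{prop}\label{velocity}
Let $T<T^*$ and $\Omega=1+\|u_0\|_{L^\infty}+\sup_{t\le T}\|\omega(t)\|_{L^\infty}$. Then
$$
\sup_{t\le T}\|u(t)\|_{L^\infty}\lesssim(1+T)^{3/2}\,\Omega^{5/2}.
$$
\end{prop}

\begin{proof}
For $R\ge1$ let $E(t)=\sup_{x_0}\|u(t)\|_{L^2(B(x_0,R))}$, which is continuous in $t$. On $B(x_0,2R)$ we write $\pi=\pi_1+\pi_2$ up to a function of time. Here $\pi_1$ is generated by $u\otimes u\,\mathbf 1_{B(x_0,4R)}$, and $\pi_2(x_0)=0$. The $L^2$ boundedness of the Riesz transforms gives $\|\pi_1\|_{L^2}\lesssim\|u\|_{L^\infty}E$. Moreover
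$$
|\pi_2|\lesssim R\int_{|y-x_0|>4R}\frac{|u(y)|^2}{|y-x_0|^4}\,dy\lesssim R^{-3}E^2\lesssim R^{-3/2}\|u\|_{L^\infty}E .
$$
We test the local energy identity against a cut-off function equal to $1$ on $B(x_0,R)$ and supported in $B(x_0,2R)$. This gives
\begin{equation}\label{uloc}
E(t)^2\le C_2R^3\Omega^2+\frac{C_2}R\int_0^t\|u\|_{L^\infty}E^2\,dt' .
\end{equation}

Let $\phi_\ell$ be a radial mollifier supported in $B(0,\ell)$, with $\ell\le R$. The kernel $\nabla(-\Delta)^{-1}(\delta_0-\phi_\ell)$ is supported in the same ball, and its $L^1$ norm is $O(\ell)$. Since $-\Delta u=\curl\omega$, we get
$$
\|u\|_{L^\infty}\le\|\phi_\ell\star u\|_{L^\infty}+\|u-\phi_\ell\star u\|_{L^\infty}\lesssim\ell^{-3/2}E+\ell\,\Omega .
$$
Take $\ell=R^{3/5}$. As long as $E^2\le2C_2R^3\Omega^2$, we have $\|u\|_{L^\infty}\le C_3R^{3/5}\Omega$. We may assume $C_2,C_3\ge1$, and we choose $R^{2/5}=4C_2C_3(1+T)\Omega$. Then \eqref{uloc} improves the bound on $E^2$ to $\frac32C_2R^3\Omega^2$. By continuity, this bound holds on $[0,T]$, and the result follows.
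\end{proof}

\end{document}
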